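\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}

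\begin{document}

\title[Invariants among Chern classes of logarithmic forms]
{Combinatorial and deformation invariants among Chern classes of logarithmic forms along hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which expressions in the Chern classes of the sheaves of logarithmic forms along a complex projective arrangement are combinatorial.
In every dimension, a polynomial in these classes, or a function of their residues modulo an integer, depends only on the intersection lattice if and only if it depends only on the Betti numbers of the complement.
More precisely, every change of Chern classes that is allowed by the Solomon--Terao formula occurs within a connected family with constant lattice.
For locally tame arrangements that are free in codimension three, exactly one further deformation invariant appears: the Chern polynomial of the logarithmic $1$-forms.
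\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Logarithmic forms were introduced by Saito~\cite{Sai80}.
Since Terao's factorization theorem~\cite{Ter81}, a guiding question for hyperplane arrangements has been how much of their structure can be read from the intersection lattice.
For Chern classes there are results in both directions.
Building on a formula of Solomon and Terao~\cite{ST87}, Musta\c{t}\u{a} and Schenck~\cite{MS01} identified the Chern polynomial of the logarithmic $1$-forms of a locally free arrangement with its Poincar\'e polynomial.
Denham and Schulze~\cite{DS} found the correction term for locally tame arrangements with isolated non-free points.
Using an example of Ziegler~\cite{Zie89} and Yuzvinsky~\cite{Yuz93}, they showed that this term is not combinatorial on $\PP^3$.

This paper decides, in all dimensions and for forms of all degrees, which polynomials in the Chern classes are combinatorial.
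The question is the analogue for arrangements of Hirzebruch's problem on the topological invariance of Chern and Hodge numbers.
From its solution by Kotschick~\cite{Kot12} and Kotschick and Schreieder~\cite{KS13} we borrow the strategy of generating all possible differences from products of explicit pairs.

To state the answer, let $\PP\A$ be an essential arrangement of $n$ hyperplanes in $\PP^d$.
Write $K(\PP^d)=\ZZ[u]/(u^{d+1})$, where $[\O(1)]=1+u$.
The Chern classes of all the sheaves $\Omega^p(\PP\A)$ are recorded by
\[
C(\PP\A)=\sum_{p=0}^d[\Omega^p(\PP\A)(p)]\,z^p(1-z)^{d-p}.
\]
The Solomon--Terao formula says that this is a polynomial in $u$ and $v=uz$, which restricts to the Poincar\'e polynomial on the line $u=0$.
Its restrictions to the lines $v=0$ and $v=u$ are the classes of two line bundles, $1$ and $(1+u)^{n-1}$ (Proposition~\ref{prp:ST}).
So the lattice determines $C(\PP\A)$ modulo $uv(u-v)$.

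Our main result, Theorem~\ref{thm:main}, is a converse.
Every class that is congruent to $1$ modulo $uv(u-v)$ is a quotient $C(\PP\A')/C(\PP\A)$, where $\A$ and $\A'$ belong to one connected family with constant lattice.
It follows that the Betti numbers account for all polynomial and all congruence invariants, even if one only asks for invariance under diffeomorphisms of the complement (Corollary~\ref{cor:all}).
We also obtain all identities and congruences among the Chern classes (Corollary~\ref{cor:relations}).
There are $d+\binom{d-1}2$ algebraically independent Chern classes, and $\binom{d-1}2$ independent parameters can be varied without changing the lattice.

The families are constructed in \S\ref{sec:complexes}.
Through each point of a finite set $P\subset\C^e$ we draw the hyperplanes parallel to the facets of a general simplex.
The lattice depends only on $e$ and $|P|$, but the logarithmic $(e-1)$-forms remember the Hilbert function of $P$ (Theorem~\ref{thm:jump}).
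The computation uses a Koszul complex; for $e=2$, compare the description of triangular arrangements by Marchesi and Vall\`es~\cite{MV}.

In \S\ref{sec:deform} we prove a result in the opposite direction.
For locally tame arrangements that are free in codimension three, the Chern polynomial of the $1$-forms is invariant under deformation (Theorem~\ref{thm:flat}).
In particular, so is the Denham--Schulze correction term on $\PP^d$ for $d\ge4$.
Corollary~\ref{cor:tame} shows that this Chern polynomial is the only additional invariant.

We do not settle Terao's conjecture that freeness is combinatorial.
It holds for at most twenty complex lines~\cite{AS26} and fails in characteristic $11$~\cite{Tsu26}, and its strengthening to generic splitting types fails over $\C$~\cite{AAS26}.
By \cite[Cor.~5.15]{DS}, its rank-three case asserts that the \emph{vanishing} of the correction term on $\PP^3$ is combinatorial.
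That condition is not an invariant of the kind classified here.

\section{Log forms}

\subsection{Arrangements and families}

Let $\A$ be a central simple arrangement of $n\ge1$ hyperplanes in $V=\C^\ell$, and let $R=\Sym(V^*)$.
We grade forms so that linear functions and their differentials have degree $1$.
Let $\Omega^p(\A)$ be the module of logarithmic $p$-forms, and let $\Omega^p_0(\A)$ be the kernel of contraction with the Euler vector field.
We recall from \cite[\S2]{DS} that these modules are reflexive, that
\begin{equation}\label{eq:split}
\Omega^p(\A)\cong\Omega^p_0(\A)\oplus\Omega^{p-1}_0(\A),
\end{equation}
and that $\Omega^p_0(\A)$ sheafifies to $\Omega^p(\PP\A)$.
At a prime of height one, $\Omega^p(\A)$ and $\Omega^p_0(\A)$ are the $p$th exterior powers of $\Omega^1(\A)$ and $\Omega^1_0(\A)$.
We will use that two reflexive submodules of a vector space over the fraction field of $R$ are equal if they agree at all such primes.

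The Poincar\'e polynomials of the complements are related by $\pi(\A,t)=(1+t)\pi(\PP\A,t)$.
We write $\pi(\PP\A,t)=\sum_ib_it^i$.

The arrangement $\A$ is \emph{tame} if $\pd\Omega^p(\A)\le p$ for all $p$, or equivalently if the same holds for $\Omega^p_0(\A)$.
Tameness passes to the localizations $\A_X$ at flats $X$.
We call $\PP\A$ \emph{locally tame} if $\A_X$ is tame for all flats $X\ne0$.
Equivalently, the stalks of $\Omega^p(\PP\A)$ have projective dimension at most $p$.

\begin{dfn}
For fixed $d$, let $\T_k$ be the class of essential, locally tame arrangements in $\PP^d$ whose non-free locus has codimension $>k$.
The last condition means that $\A_X$ is free for all flats $X\neq0$ of codimension at most $k$.
\end{dfn}

\begin{dfn}
A \emph{family} of arrangements consists of an irreducible variety $B$ and morphisms $\alpha_1,\dots,\alpha_n\colon B\to V^*$ whose values realize the same simple matroid at every $b\in B$.
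Its members are denoted by $\A_b$.
A \emph{deformation invariant} on a class of arrangements is a function that takes equal values on any two members of a family that both belong to the class.
\end{dfn}

Members of a family have isomorphic lattices.
By Randell's theorem~\cite{Ran89}, they also have diffeomorphic complements.

\subsection{The Solomon--Terao relations}

For a finitely generated graded $R$-module $M$ with Hilbert series $h(M,s)$, put
\[
[M]=(1-s)^\ell h(M,s)\in\ZZ[s^{\pm1}]\subset\ZZ[[u]],\qquad u=s^{-1}-1.
\]
The class of the associated sheaf in $K(\PP V)$ is $[M]$ modulo $u^\ell$.
Define
\begin{align*}
C_\A&=\sum_{p=0}^{\ell-1}[\Omega_0^p(\A)(p)]\,z^p(1-z)^{\ell-1-p},\\
F_\A&=\sum_{p=0}^{\ell}[\Omega^p(\A)(p)]\,z^p(1-z)^{\ell-p}.
\end{align*}
Then $C(\PP\A)$ is $C_\A$ modulo $u^\ell$, and $F_\A=(1+uz)C_\A$ by \eqref{eq:split}.
Set $v=uz$, and consider the rings
\[
\Lambda=\ZZ[[u,v]]\subset\ZZ[z][[u]],\qquad\Lambda_d=\Lambda/(u,v)^{d+1}\subset K(\PP^d)[z].
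\]
The following is a reformulation of the Solomon--Terao formula.

\begin{prp}\label{prp:ST}
We have $C_\A\in\Lambda$. As a series in $(u,v)$, it satisfies
\[
C_\A(u,0)=1,\qquad C_\A(u,u)=(1+u)^{n-1},\qquad C_\A(0,v)=\pi(\PP\A,v).
\]
\end{prp}

\begin{proof}
By \cite{ST87}, in the version for forms given in \cite[\S4.6]{OT92},
\[
\Psi(s,t)=\sum_{p=0}^\ell h(\Omega^p(\A)(p),s)\,(t(1-s)-1)^p
\]
lies in $\ZZ[s^{\pm1},t]$, and $\Psi(1,t)=t^\ell\pi(\A,-1/t)$.
Put $\tau=(1-s)(1-z)=s(u-v)$.
Then $F_\A=\tau^\ell\Psi(s,1/\tau)$.
Since $\Psi$ has degree at most $\ell$ in $t$, this is a polynomial in $s^{\pm1}$ and $\tau$, so it lies in $\Lambda$.
On the line $u=0$ we have $s=1$ and $\tau=-v$, whence $F_\A(0,v)=\pi(\A,v)$.

Setting $z=0$ and $z=1$ in the definition gives $F_\A(u,0)=[R]=1$ and $F_\A(u,u)=[R(n)]=(1+u)^n$.
It remains to divide by $1+v$.
\end{proof}

\subsection{Products and sections}

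\begin{lem}\label{lem:product}
We have $F_{\A\times\B}=F_\A F_\B$.
If $\A$ and $\B$ are both tame, or both free, then so is $\A\times\B$.
\end{lem}

\begin{proof}
All statements follow from the standard formula
\begin{equation}\label{eq:kunneth}
\Omega^p(\A\times\B)=\bigoplus_{i+j=p}\Omega^i(\A)\otimes_\C\Omega^j(\B),
\end{equation}
whose two sides are reflexive and agree in codimension one.
\end{proof}

Suppose that $\A$ is essential, of rank $\ell\ge d+1\ge2$.
A linear map $\iota\colon\C^{d+1}\to V$ is \emph{transversal} if
\[
\codim\iota^{-1}X=\min(\codim X,d+1)
\]
for every flat $X$.
General maps are transversal, and transversal maps are injective.
The matroid of the \emph{section} $\iota^*\A$ is the truncation of that of $\A$.
Up to empty factors, its localizations at nonzero flats are the localizations of $\A$ of rank at most $d$.
The sections of the members of a family again form a family, whose base is a nonempty open subset of $B\times\Hom(\C^{d+1},V)$.

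\begin{lem}\label{lem:section}
If $\iota$ is transversal, then $C(\PP\iota^*\A)$ is the image of $C_\A$ in $\Lambda_d$.
\end{lem}

\begin{proof}
We follow \cite[Prop.~5.17]{DS}, which treats hyperplane sections.
Let $c=\ell-1-d$.
By transversality, near each point of $\PP^d\subset\PP V$ the arrangement $\PP\A$ is the product of $\PP\iota^*\A$ with $\C^c$.
Hence $\Omega^p(\PP\A)$ has no higher Tor with $\O_{\PP^d}$.
Moreover, by \eqref{eq:kunneth}, the filtration of $\iota^*\Omega^p(\PP\A)$ by powers of the conormal bundle $\O(-1)^c$ has quotients
\[
\textstyle\bigwedge^j(\O(-1)^c)\otimes\Omega^{p-j}(\PP\iota^*\A).
\]
Therefore
\[
\iota^*[\Omega^p(\PP\A)(p)]=\sum_j\binom cj[\Omega^{p-j}(\PP\iota^*\A)(p-j)].
\]
Summing over $p$ gives $\iota^*C(\PP\A)=(z+(1-z))^cC(\PP\iota^*\A)$.
\end{proof}

For essential arrangements $\A$ and $\B$ in $\C^{d+1}$, let $\A*\B$ denote a section of $\A\times\B$ in $\C^{d+1}$.
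It is a union of $\A$ and $\B$ in general relative position.
The two lemmas show that $\T_k$ is closed under this operation, and that
\begin{equation}\label{eq:union}
C(\PP(\A*\B))=(1+v)\,C(\PP\A)\,C(\PP\B).
\end{equation}

\section{Complexes}\label{sec:complexes}

\subsection{The arrangement of a point set}

Fix integers $e\ge2$ and $r\ge2$.
Let $V$ be the $(e+1)$-dimensional space with coordinates $w,x_1,\dots,x_e$, and put $x_0=-(x_1+\dots+x_e)$.
For a sequence $P=(P_1,\dots,P_r)$ of points in the affine space $\{w=1\}=\C^e$, let $a_{ij}=x_i(P_j)$.

\begin{dfn}
We call $P$ \emph{admissible} if $a_{0j_0}+\dots+a_{ej_e}\neq0$ unless $j_0=\dots=j_e$.
In this case we let $\A_P$ be the arrangement defined by $wg_0\cdots g_e$, where
\[
g_i=\prod_{j=1}^r(x_i-a_{ij}w).
\]
\end{dfn}

Since $\sum_ia_{ij}=0$, admissibility implies that $a_{i1},\dots,a_{ir}$ are distinct.
So $\A_P$ is simple, and it is essential.

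\begin{lem}\label{lem:family}
For fixed $e$ and $r$, the arrangements $\A_P$ form a family.
Every sequence of $r$ distinct points in $\C^e$ becomes admissible after a general linear change of coordinates.
\end{lem}

\begin{proof}
The sum in the definition equals $\sum_{i=1}^ex_i(P_{j_i}-P_{j_0})$.
If some difference $P_{j_i}-P_{j_0}$ is nonzero, then so is this sum for general linear forms $x_1,\dots,x_e$.
This proves the second claim.
In particular, the admissible sequences form a nonempty open subset of $(\C^e)^r$.

Consider a set of forms $x_i-a_{ij}w$, and let $I$ be the set of indices $i$ that occur.
Modulo $w$, its span has dimension $\min(|I|,e)$.
The span contains $w$ in exactly two cases: some $i$ occurs twice, or each $i\in\{0,\dots,e\}$ occurs once and the indices $j$ are not all equal.
So the matroid of $\A_P$ is independent of $P$.
\end{proof}

\subsection{Log forms as Koszul cocycles}

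Let $J=(g_0,\dots,g_e)\subset R$.
This ideal has no projective zeros on $w=0$, so its zero set in $\PP^e$ is $P$ by admissibility.
Thus $J$ has height $e$.

Let $K^1$ be the free module with basis $\varepsilon_0,\dots,\varepsilon_e$ in degree $-r$, and put $\gamma=\sum_ig_i\varepsilon_i$.
Consider the Koszul complex $K^\bullet=\bigwedge^\bullet K^1$ with differential $\gamma\wedge-$, and let $Z^q\subset K^q$ be its cocycles.
The differential has degree $0$, and
\begin{equation}\label{eq:koszul}
H^q(K^\bullet)=0\quad\text{for }q<e,\qquad H^{e+1}(K^\bullet)=(R/J)((e+1)r).
\end{equation}

\begin{prp}\label{prp:koszul}
For $0\le p\le e$, we have $\Omega_0^p(\A_P)(p)\cong Z^{p+1}$ as graded modules.
\end{prp}

\begin{proof}
The forms
\[
\omega_i=\frac{w\,dx_i-x_i\,dw}{wg_i},\qquad0\le i\le e,
\]
belong to $\Omega^1_0(\A_P)$, have degree $1-r$, and satisfy $\sum_ig_i\omega_i=0$.
We have
\[
\frac{d(x_i-a_{ij}w)}{x_i-a_{ij}w}=\frac{g_i}{x_i-a_{ij}w}\,\omega_i+\frac{dw}w.
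\]
Let $\pp$ be a prime of height one.
The logarithmic differentials of the defining linear forms generate $\Omega^1(\A_P)_\pp$, so the $\omega_i$ generate $\Omega^1_0(\A_P)_\pp$.
Some $g_i$ is a unit at $\pp$.
Therefore $\varepsilon_i\mapsto\omega_i$ defines a surjection $(K^1/R\gamma)_\pp\to\Omega^1_0(\A_P)_\pp$ of free modules of rank $e$, which is an isomorphism.
As $K^\bullet_\pp$ is split exact, we obtain
\[
\Omega_0^p(\A_P)_\pp\cong(K^p/\gamma\wedge K^{p-1})_\pp\cong Z^{p+1}_\pp.
\]
These maps are restrictions of a single isomorphism over the fraction field, which lowers degrees by $p$.
The module $Z^{p+1}$ is reflexive, being the kernel of a map of free modules.
The claim follows.
\end{proof}

\begin{cor}\label{cor:tameP}
The arrangement $\A_P$ is tame, and its localizations of rank less than $e$ are free.
For $p\ne e-1$, the Hilbert series of $\Omega_0^p(\A_P)$ depends only on $e$ and $r$.
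\end{cor}

\begin{proof}
For $p\le e-2$, \eqref{eq:koszul} gives a free resolution
\[
0\to K^0\to\dots\to K^p\to Z^{p+1}\to0.
\]
The module $Z^{e+1}=K^{e+1}$ is free, and $\pd Z^e\le e-1$ by reflexivity.
Finally, $K^\bullet$ is split exact at primes of height less than $e$, so $Z^2$ is free there.
\end{proof}

\subsection{Hilbert functions}

We write $H_Y$ for the Hilbert function of a finite set $Y\subset\PP^e$.
It vanishes in negative degrees.
The module $\Omega_0^{e-1}(\A_P)$, which is left out of Corollary~\ref{cor:tameP}, detects $H_P$.

\begin{thm}\label{thm:jump}
If $P$ and $P'$ are admissible sequences of $r$ points in $\C^e$, then
\[
C_{\A_P}-C_{\A_{P'}}=uv^{e-1}(u-v)\sum_{j\ge0}\big(H_{P'}(j)-H_P(j)\big)(1+u)^j.
\]
\end{thm}

\begin{proof}
The ideal $I_\Gamma=(g_1,\dots,g_e)$ defines a reduced complete intersection $\Gamma$ of $r^e$ points, and $g_0$ vanishes exactly on the subset $P\subset\Gamma$.
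Hence $I_\Gamma:g_0=I_{\Gamma\setminus P}$, and there is an exact sequence
\[
0\to(R/I_{\Gamma\setminus P})(-r)\xrightarrow{\ g_0\ }R/I_\Gamma\to R/J\to0.
\]
Put $\sigma=e(r-1)-1$.
The Cayley--Bacharach theorem of Davis, Geramita and Orecchia~\cite{DGO85} states that
\[
H_\Gamma(m)-H_{\Gamma\setminus P}(m)=r-H_P(\sigma-m)\qquad\text{for all }m\in\ZZ.
\]
It follows that
\begin{equation}\label{eq:RJ}
\dim(R/J)_{m+r}=H_\Gamma(m+r)-H_\Gamma(m)+r-H_P(\sigma-m).
\end{equation}
Only the last term depends on $P$.
If $j=\sigma-m$, then $m+r-(e+1)r=-e-1-j$.
So the exact sequence
\[
0\to Z^e\to K^e\to K^{e+1}\to(R/J)((e+1)r)\to0
\]
shows that the Hilbert series of $Z^e$ for $P$, minus that for $P'$, is
\[
\sum_j\big(H_{P'}(j)-H_P(j)\big)s^{-e-1-j}.
\]
By Proposition~\ref{prp:koszul} and Corollary~\ref{cor:tameP}, we obtain $C_{\A_P}-C_{\A_{P'}}$ on multiplying by
\[
(1-s)^{e+1}z^{e-1}(1-z)=s^{e+1}uv^{e-1}(u-v).\qedhere
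\]
\end{proof}

\section{Deformations}\label{sec:deform}

In Theorem~\ref{thm:jump}, the class of the $1$-forms changes only if $e=2$.
We now show that this is forced by tameness.
The depth argument is of a standard kind, going back to \cite{SGA2}.

\begin{thm}\label{thm:flat}
The class $[\Omega^1(\PP\A)]\in K(\PP^d)$ is a deformation invariant on $\T_3$.
\end{thm}

\begin{proof}
Any two points of an irreducible variety lie on an irreducible curve.
After normalizing this curve, we may assume that the base $B$ of the family is a smooth connected curve.
Let $Y=\PP^d\times B$.
In affine charts, with $f=\prod_i\alpha_i$, define the sheaf of relative logarithmic forms by
\[
\M=\ker\Big(\tfrac1f\Omega^1_{Y/B}\xrightarrow{\ (d\alpha_i\wedge-)_i\ }\bigoplus_i\tfrac1f\Omega^2_{Y/B}\otimes\O_Y/(\alpha_i)\Big).
\]
The target has only associated points of codimension one, so $\M$ is reflexive.
In particular, $\M$ is flat over $B$.
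The target has no $\O_B$-torsion, so restriction to the fibre over $b$ gives an injection
\begin{equation}\label{eq:bc}
\M|_b\to\Omega^1(\PP\A_b).
\end{equation}
The Hilbert polynomial of $\M|_b$ is constant and determines its class in $K(\PP^d)$.
It therefore suffices to prove that \eqref{eq:bc} is surjective when $\A_b\in\T_3$.

At a point of codimension at most two in $\PP^d$, the localization of $\A_b$ has rank at most two.
Surjectivity is clear for rank at most one.
For rank two, let $\alpha_1,\dots,\alpha_m$ define the localization.
The logarithmic $1$-forms are then generated by regular forms together with
\[
\frac{d\alpha_1}{\alpha_1}\qquad\text{and}\qquad\frac{\alpha_1d\alpha_2-\alpha_2d\alpha_1}{\alpha_1\cdots\alpha_m}.
\]
The same expressions define sections of $\M$, since the matroid is constant.

Suppose that \eqref{eq:bc} is not surjective.
Let $\xi$ be a generic point of the support of its cokernel, of codimension $c\ge3$ in $\PP^d$.
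Put $(A,\mm)=\O_{Y,\xi}$ and $M=\M_\xi$, and let $\epsilon$ be a local parameter of $B$ at $b$.
We have an exact sequence
\[
0\to M/\epsilon M\to L\to Q\to0,
\]
where $L=\Omega^1(\PP\A_b)_\xi$ and $Q\ne0$ has finite length.
If $c=3$, then $L$ is free over $A/\epsilon$.
If $c\ge4$, then $L$ has depth at least $c-1$ by local tameness.
In both cases $L$ has depth at least $3$, so $H^1_\mm(M/\epsilon M)=Q$ and $H^2_\mm(M/\epsilon M)=0$.
Since $H^1_\mm(M)=0$, we get an exact sequence
\[
0\to Q\to H^2_\mm(M)\xrightarrow{\ \epsilon\ }H^2_\mm(M)\to0.
\]
The ring $A$ is regular of dimension $c+1$, so $H^2_\mm(M)$ is Matlis dual to $\Ext_A^{c-1}(M,A)$.
This module has finite length, because $M$ is reflexive and thus has projective dimension at most $c-2$ at every non-maximal prime.
A surjective endomorphism of a module of finite length is injective.
Hence $Q=0$, a contradiction.
\end{proof}

The next lemma is essentially contained in \cite[Props.~2.14, 5.5]{DS}.

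\begin{lem}\label{lem:lebelt}
If $\A\in\T_k$ and $p<k$, then $[\Omega^p(\PP\A)]=\lambda^p[\Omega^1(\PP\A)]$ in $K(\PP^d)$.
\end{lem}

\begin{proof}
By \cite[Prop.~2.14]{DS}, we have $\Omega^p(\PP\A)=\bigwedge^p\Omega^1(\PP\A)$.
Choose a locally free resolution $0\to\F_1\to\F_0\to\Omega^1(\PP\A)\to0$.
Lebelt's complex~\cite{Leb77}, with terms $S^j\F_1\otimes\bigwedge^{p-j}\F_0$, has length at most $p$.
It resolves $\bigwedge^p\Omega^1(\PP\A)$ off a set of codimension $>p$, and hence everywhere by the acyclicity lemma.
The alternating sum of its terms is $\lambda^p([\F_0]-[\F_1])$.
\end{proof}

\section{Chern classes}\label{sec:chern}

In this section we fix $d\ge3$.
Unless stated otherwise, arrangements are essential and lie in $\PP^d$.
We regard Chern classes on $\PP^d$ as integers.

\subsection{A group of classes}

Let $G$ be the set of $g\in\Lambda_d$ such that
\[
g(u,0)=1\qquad\text{and}\qquad g(u,u)=(1+u)^b,
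\]
where $b$ is the coefficient of $v$ in $g$.
This is a subgroup of the multiplicative group $1+(u,v)\Lambda_d$, so it is free abelian of finite rank.
By Proposition~\ref{prp:ST}, it contains all classes $C(\PP\A)$, and the homomorphism
\[
\pi\colon G\to1+v\,\ZZ[v]/(v^{d+1}),\qquad g\mapsto g(0,v),
\]
sends them to their Poincar\'e polynomials.
For $p\ge1$, put
\[
U^p=\{g\in\ker\pi\mid g\equiv1\bmod v^p\}=1+uv^p(u-v)\Lambda_d.
\]
The second equality is seen by considering each homogeneous component of $g-1$.
Thus $U^1=\ker\pi$ and $U^{d-1}=\{1\}$.

For $p,m\ge1$, choose admissible sequences $P$ and $P'$ of $m+2$ points in $\C^{p+1}$, such that all points of $P$ are collinear, while $P'$ consists of $m+1$ points on a line and one point off that line.
This is possible by Lemma~\ref{lem:family}.
Define
\[
g_{p,m}=C_{\A_P}/C_{\A_{P'}}\in\Lambda_d.
\]

\begin{prp}\label{prp:basis}
The elements $g_{p,m}$ with $p\ge k$ and $p+m\le d-1$ form a basis of the abelian group $U^k$.
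In particular, $U^1$ has rank $\binom{d-1}2$.
\end{prp}

\begin{proof}
For $j\ge1$, we have $H_P(j)=\min(j+1,m+2)$ and $H_{P'}(j)=\min(j+2,m+2)$.
So Theorem~\ref{thm:jump} gives
\[
g_{p,m}=1+uv^p(u-v)\,\frac{\phi_m(u)}{C_{\A_{P'}}},\qquad\phi_m(u)=\sum_{j=1}^m(1+u)^j.
\]
For $p\le d-2$, there is an isomorphism
\[
U^p/U^{p+1}\to\ZZ[u]/(u^{d-p-1}),\qquad1+uv^p(u-v)a(u,v)\mapsto a(u,0).
\]
It sends $g_{p,m}$ to $\phi_m$, since $C_{\A_{P'}}(u,0)=1$.
The powers $(1+u)^j$ with $1\le j\le d-p-1$ form a $\ZZ$-basis of the target.
Hence so do $\phi_1,\dots,\phi_{d-p-1}$.
\end{proof}

We call a function $\varphi\colon G\to\Q$ \emph{polynomial} if it is a polynomial in the exponents with respect to a basis of $G$.
We call it \emph{quasi-polynomial} if it is polynomial on each coset of some subgroup of finite index.

The polynomials $z^p(1-z)^{d-p}$ form a $\ZZ$-basis of the polynomials of degree at most $d$.
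So every $g\in G$ determines classes in $K(\PP^d)$ which are the $[\Omega^p(\PP\A)]$ when $g=C(\PP\A)$.
In this way the Chern classes $c_i(\Omega^p)$ extend to integer-valued functions on $G$.
These functions, the coefficients of $g$, and the coefficients of $\log g$ all generate the same $\Q$-algebra, which is that of the polynomial functions on $G$.
Thus the polynomial functions are the polynomials in the Chern classes.
Since integer-valued polynomials are periodic modulo any integer, every function of the residues of the Chern classes modulo an integer is quasi-polynomial.

\subsection{Classification of invariants}

\begin{thm}\label{thm:main}
The set of quotients $C(\PP\A')/C(\PP\A)$ is equal to
\begin{enumerate}
\item\label{main:all} $G$, if $\A$ and $\A'$ are arbitrary;
\item\label{main:family} $U^1$, if $\A$ and $\A'$ are required to be members of one family;
\item\label{main:tame} $U^k$, if they are required to be members of one family and to lie in $\T_k$, where $k\ge3$.
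\end{enumerate}
In cases \eqref{main:family} and \eqref{main:tame}, any finite set of quotients is realized with a single $\A$, within a single family of locally tame arrangements.
\end{thm}

We first state the consequences.

\begin{cor}\label{cor:relations}
A quasi-polynomial function that vanishes on all arrangements in $\PP^d$ vanishes on $G$.
In other words, all identities and congruences among the $c_i(\Omega^p(\PP\A))$ follow from Proposition~\ref{prp:ST}.
As functions of $\A$, these Chern classes generate a polynomial ring over $\Q$ in $d+\binom{d-1}2$ variables.
\end{cor}

\begin{cor}\label{cor:all}
For a quasi-polynomial function $\varphi$, the following conditions on $\A\mapsto\varphi(C(\PP\A))$ are equivalent:
\begin{enumerate}
\item it depends only on the intersection lattice;
\item it depends only on the diffeomorphism type of the complement;
\item it is a deformation invariant;
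\item it depends only on the Betti numbers $b_1,\dots,b_d$.
\end{enumerate}
If $\varphi$ is polynomial, they hold if and only if it is a polynomial in $b_1,\dots,b_d$.
\end{cor}

\begin{cor}\label{cor:tame}
Let $k\ge3$.
A quasi-polynomial function is a deformation invariant on $\T_k$ if and only if its values on $\T_k$ are determined by $\pi(\PP\A,t)$ and $c_t(\Omega^1(\PP\A))$.
For $d\ge4$, all Chern classes of all $\Omega^p(\PP\A)$ are deformation invariants of locally tame arrangements with at most isolated non-free points.
\end{cor}

\begin{cor}\label{cor:single}
None of the classes $c_i(\Omega^p(\PP\A))$ with $3\le i\le d$ and $1\le p\le d-1$ is combinatorial.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All quotients lie in $G$, and those of members of one family lie in $\ker\pi=U^1$.
If both members lie in $\T_k$ with $k\ge3$, then they have the same classes $[\Omega^p]$ for $p<k$, by Theorem~\ref{thm:flat} and Lemma~\ref{lem:lebelt}.
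Their quotient is then congruent to $1$ modulo $z^k$, so it lies in $U^k$.

For the converse, put $k=1$ in case \eqref{main:family}, and let $\Sigma\subset U^k$ be a finite set.
By Proposition~\ref{prp:basis}, there is an integer $M\ge1$ such that every element of $\Sigma$ has the form
\begin{equation}\label{eq:word}
\prod_{p,m}g_{p,m}^{a_{p,m}},\qquad|a_{p,m}|\le M,
\end{equation}
where $p\ge k$ and $p+m\le d-1$.
For each such pair $(p,m)$, take $2M$ copies of the family of Lemma~\ref{lem:family} with $e=p+1$ and $r=m+2$.
Form the product of all these families with a Boolean arrangement $\E$ of rank $d+1$, and pass to the family of sections in $\C^{d+1}$.
By Corollary~\ref{cor:tameP} and Lemma~\ref{lem:product}, the products are tame, and their localizations of rank at most $k$ are free.
So all the sections belong to $\T_k$.

Let $\A$ be a member for which, for each $(p,m)$, we choose the sequence $P$ in $M$ of the copies and $P'$ in the others.
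Let $\A'$ be a member for which we choose $P$ in $M+a_{p,m}$ copies and $P'$ in the others.
By Lemmas~\ref{lem:product} and \ref{lem:section}, the quotient $C(\PP\A')/C(\PP\A)$ is \eqref{eq:word}.
This proves \eqref{main:family}, \eqref{main:tame} and the final assertion.

By \eqref{eq:union}, the quotients in \eqref{main:all} form a subgroup $H\subset G$, and we have just seen that $H\supset\ker\pi$.
If $\B$ is essential of any rank, then sections of $\B\times\E$ and of $\E$ show that $F_\B\in H$.
Hence $\pi(H)$ contains $\pi(\B,v)$.
A single hyperplane gives $1+v$.
For $j\ge2$, a generic arrangement of $j+1$ hyperplanes in $\C^j$ gives
\[
(1+v)^{j+1}\big(1-v^j(1+v)^{-j}\big).
\]
So, for every $j\ge1$, the group $\pi(H)$ contains an element congruent to $1\pm v^j$ modulo $v^{j+1}$.
Such elements generate the target of $\pi$.
Therefore $\pi$ is surjective and $H=G$.
\end{proof}

\begin{proof}[Proof of the corollaries]
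For an arrangement $\B$, write $\sigma_\B=(1+v)C(\PP\B)$, so that $\sigma_{\A*\B}=\sigma_\A\sigma_\B$.
If $\delta$ is quasi-polynomial on $G$, then
\begin{equation}\label{eq:ij}
(i,j)\mapsto\delta\big((1+v)^{-1}\sigma_\A^i\sigma_\B^j\big)
\end{equation}
is quasi-polynomial on $\ZZ^2$.
So it vanishes identically as soon as it vanishes for $i,j>0$, where it is the value of $\delta$ on a union of $i$ copies of $\A$ and $j$ copies of $\B$.

Suppose that $\delta$ vanishes on all arrangements, and let $g\in G$.
By Theorem~\ref{thm:main}, we can write $(1+v)g=\sigma_\A/\sigma_\B$.
Taking $(i,j)=(1,-1)$ gives $\delta(g)=0$.
As $\pi$ is surjective, $G$ has rank $d+\binom{d-1}2$.
This proves Corollary~\ref{cor:relations}.

Next let $\varphi$ be a deformation invariant, either on all arrangements or on $\T_k$.
Put $U=U^1$ or $U=U^k$ accordingly.
Fix $g\in U$, and choose members $\A$ and $\A'$ of one family, in the given class, with $C(\PP\A')=gC(\PP\A)$.
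Let $\delta(c)=\varphi(gc)-\varphi(c)$.
For any $\mathcal D$ in the class, $\A*\mathcal D$ and $\A'*\mathcal D$ lie in the class and are members of one family.
Hence $\delta$ vanishes on $\A*\mathcal D$.
So, for any $\B$ in the class, \eqref{eq:ij} vanishes for $i,j>0$, and therefore also at $(0,1)$.
We conclude that
\begin{equation}\label{eq:invariant}
\varphi(gC(\PP\B))=\varphi(C(\PP\B))\qquad\text{for all }g\in U.
\end{equation}

Two arrangements with the same Betti numbers have their quotient in $U^1$.
Thus (3) implies (4) in Corollary~\ref{cor:all}.
Condition (4) implies (1) and (2), and each of these implies (3).
By \eqref{eq:invariant} and Corollary~\ref{cor:relations}, an invariant polynomial $\varphi$ descends to a polynomial function on $G/U^1$.
It is then a polynomial in the coefficients of $\log\pi(\PP\A,t)$, and so in the Betti numbers.

By Lemma~\ref{lem:lebelt}, two arrangements in $\T_k$ with the same Betti numbers and the same $c_t(\Omega^1)$ have their quotient in $U^k$.
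Together with \eqref{eq:invariant} and Theorem~\ref{thm:flat}, this gives the first claim of Corollary~\ref{cor:tame}.
The second is the case $k=d-1$ of Theorem~\ref{thm:main}, where $U^k$ is trivial.

For Corollary~\ref{cor:single}, realize the quotient $1+u^{i-2}v(u-v)=1+u^iz(1-z)$ within a family.
Since
\[
z(1-z)=\sum_p\binom{d-2}{p-1}z^p(1-z)^{d-p},
\]
the class $[\Omega^p]$ changes by $\binom{d-2}{p-1}u^i$ modulo $u^{i+1}$.
So $c_i(\Omega^p)$ changes by $(-1)^{i-1}(i-1)!\binom{d-2}{p-1}\neq0$.
\end{proof}

\begin{exa}
Take $e=2$ and $r=3$, with the admissible sequences
\[
P=\big((0,0),(1,10),(2,20)\big),\qquad P'=\big((0,0),(1,10),(2,30)\big).
\]
We obtain two arrangements of ten lines with Poincar\'e polynomial $1+9t+24t^2$.
By \eqref{eq:RJ}, the Hilbert functions of $R/J$ are
\[
1,3,6,7,6,4,3,3,\dots\qquad\text{and}\qquad1,3,6,7,6,3,3,3,\dots
\]
By Proposition~\ref{prp:koszul} and local duality, $\Ext^1_R(\Omega^1(\A_P),R)$ has the same length as $I_P/J$.
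This length is $12$ for $P$ and $10$ for $P'$.
Multiplying by a Boolean arrangement of rank one gives two arrangements of eleven planes in $\PP^3$.
By \cite[Thm.~5.13]{DS}, their Chern polynomials $c_t(\Omega^1(1))$ are
\[
1+10t+33t^2+36t^3\qquad\text{and}\qquad1+10t+33t^2+34t^3.
\]
The two sheaves differ in $K(\PP^3)$ by the class of a point, as Theorem~\ref{thm:jump} predicts.

The same construction with $e=3$ and $r=3$ gives two arrangements of fourteen hyperplanes in $\PP^4$, which lie in $\T_2$ and belong to one family.
Their classes $C$ differ by
\[
uv^2(u-v)=u^4\big(z^2(1-z)^2+z^3(1-z)\big).
\]
So their logarithmic $1$-forms have the same Chern polynomial, while the top Chern classes of their $2$-forms, and of their $3$-forms, differ by $6$.
\end{exa}

\end{document}
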